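\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Le}{Lemma}

\begin{document}
\title[Outer factors in binary recurrences]{A short proof of the bound for outer composition factors in binary recurrences of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs, Karolus and Kreso proved that if a term of a second order linear recurrence in $\C[x]$ has the form $G_n=g\circ h$, then, under suitable hypotheses, $\deg g$ is bounded in terms of the sequence alone. We give a short elementary proof, which yields a smaller bound and does not require $h$ to be indecomposable, non-cyclic or non-dihedral.
\end{abstract}
\maketitle

\section{Introduction and Results}

Let $A_0,A_1,G_0,G_1\in\C[x]$, let $\delta$ be the largest of their degrees, and define polynomials $G_n$ by
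\begin{equation}\label{rec}
G_{n+2}(x)=A_1(x)G_{n+1}(x)+A_0(x)G_n(x),\quad n\ge0.
\end{equation}
Write $\alpha_1,\alpha_2$ for the roots of $T^2-A_1(x)T-A_0(x)$ in a fixed algebraic closure of $\C(x)$. The recurrence is called \emph{simple} if $\alpha_1\ne\alpha_2$, \emph{non-degenerate} if the roots are non-zero and $\alpha_1/\alpha_2\notin\C$, and \emph{minimal} if the sequence satisfies no first order recurrence over $\C[x]$. All three properties are assumed throughout. They imply that $\delta\ge1$ and that
\[
G_n(x)=\pi_1\alpha_1^n+\pi_2\alpha_2^n,\quad n\ge 0,
\]
with non-zero $\pi_1,\pi_2\in\C(x,\alpha_1)$.

We are interested in representations $G_n=g\circ h$, where $g,h\in\C[x]$ are non-constant and $\deg h\ge2$. Such an $h$ is \emph{indecomposable} if it is not a composite of two polynomials of degree at least $2$. It is \emph{cyclic}, respectively \emph{dihedral}, if composing it on both sides with linear polynomials can turn it into a power $x^k$ with $k\ge2$, respectively a Chebyshev polynomial $T_k$ with $k\ge3$.

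Zannier \cite{Z07} bounded $\deg g$ in terms of the number of monomials of $g\circ h$, for $h$ not of the form $ax^k+b$. Fuchs, Karolus and Kreso \cite{FKK} obtained an analogue for the polynomials $G_n$. As they point out, there are three kinds of examples in which $\deg g$ grows with $n$. The Fibonacci polynomials of odd index lie in $\C[x^2]$. The Chebyshev polynomials satisfy $T_{kl}=T_l\circ T_k$. Finally, the whole sequence may lie in $\C[h(x)]$.

Their result is phrased in terms of an equation obtained by conjugation, a device taken from \cite{Z07}. Let $y\ne x$ be a root of $h(Y)-h(x)$ in our algebraic closure. Since $y$ is transcendental over $\C$, we may replace $x$ by $y$ in \eqref{rec}. This gives $G_l(y)=\rho_1\beta_1^l+\rho_2\beta_2^l$ for all $l\ge0$, where $\beta_1\neq\beta_2$ are the roots of $T^2-A_1(y)T-A_0(y)$ and $\rho_i\beta_i\ne0$. If $G_n=g\circ h$, then $G_n$ takes the same value at $x$ and at $y$, so
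\begin{equation}\label{sum}
\pi_1\alpha_1^n+\pi_2\alpha_2^n-\rho_1\beta_1^n-\rho_2\beta_2^n=0.
\end{equation}
The main theorem of Fuchs, Karolus and Kreso \cite[Thm.~1]{FKK} bounds $\deg g$ by an effective constant depending only on the degrees of $A_0,A_1,G_0,G_1$, provided that $h$ is indecomposable, neither cyclic nor dihedral, and that no proper subsum of \eqref{sum} vanishes. We prove it in the following stronger form.

\begin{Th}\label{thm1}
Let $(G_n)_{n=0}^\infty$ be given by a minimal non-degenerate simple recurrence \eqref{rec}, and let $G_n=g\circ h$ with $\deg h\ge2$. If no proper subsum of \eqref{sum} vanishes, then
\[
n\le 6\deg h+100\,\delta\qquad\text{and}\qquad \deg g\le 56\,\delta^2.
\]
\end{Th}

For comparison, the bound in \cite{FKK} is $448\delta(26\delta+1)$ when all four polynomials have degree $\delta$. The three examples above do not conflict with Theorem~\ref{thm1}. In each of them $\pi_1\pi_2(\alpha_1\alpha_2)^n\in\C(h(x))$, so the $\pi_i\alpha_i^n$ have the same sum and product as the $\rho_i\beta_i^n$, and the terms of \eqref{sum} cancel in pairs (cf.\ \cite[Lemma~6]{FKK}).

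The proof in \cite{FKK} applies the $S$-unit theorem of Brownawell and Masser \cite{BM86} to \eqref{sum}. For this it estimates a genus by the inequalities of Castelnuovo and Riemann, counts the zeros and poles of eight algebraic functions, and bounds their heights. It then uses Fried's irreducibility theorem \cite{F70} to bound $[\C(x,y):\C(x)]$ from below. The recent extensions by Darsana and Rout \cite{DR}, to third order recurrences and to sums of two terms, follow the same plan.

Our proof of Theorem~\ref{thm1} needs none of these theorems, and involves neither a genus nor a set $S$. We differentiate along the curve $h(x)=h(y)$, using a multiple of the vector field $h'(y)\,\partial/\partial x+h'(x)\,\partial/\partial y$. Each term of \eqref{sum} is then multiplied by a polynomial expression of degree at most $\deg h+16\delta$, whatever the value of $n$. Eliminating two terms writes $(\alpha_1/\alpha_2)^n$ as a quotient of expressions of degree at most $3\deg h+50\delta$, and this bounds $n$. Elimination by Wronskians is classical, and it also underlies the $S$-unit theorems of \cite{BM86} and Voloch \cite{V85}. Degree counts for Wronskians along a plane curve have been used for other purposes, for instance by Grenet \cite[Sect.~4]{G} and, with the same kind of vector field, by Binyamini, Cluckers and Novikov \cite[Sect.~3]{BCN}. Our observation is that a single count of this kind replaces all the estimates listed above.

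Fuchs and Karolus \cite[Sect.~1]{FK} expected the condition on subsums to be unnecessary in \cite[Thm.~1]{FKK}. As a by-product we confirm this, apart from the third example above.

\begin{Th}\label{thm2}
Let $(G_n)_{n=0}^\infty$ be given by a minimal non-degenerate simple recurrence \eqref{rec}, and let $G_n=g\circ h$, where $h$ is indecomposable, not cyclic and not dihedral. If some term of the sequence lies outside $\C[h(x)]$, then $\deg g\le56\,\delta^2$.
\end{Th}

Section~\ref{sec2} recalls two textbook facts and contains two lemmas, from which Theorem~\ref{thm1} is derived in Section~\ref{sec3}. Theorem~\ref{thm2} is deduced in Section~\ref{sec4}, the only place where results on polynomial decomposition are used.

\section{Preliminaries and auxiliary results}\label{sec2}

We keep the notation of \eqref{sum} and abbreviate
\[
u_i=\pi_i\alpha_i^n,\qquad v_i=\rho_i\beta_i^n,\qquad \sigma=\alpha_1-\alpha_2,\qquad \tau=\beta_1-\beta_2 .
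\]
Thus $\sigma^2=\Delta(x)$ and $\tau^2=\Delta(y)$, where $\Delta=A_1^2+4A_0$ has degree at most $2\delta$. We work in the field $F=\C(x,y,\sigma,\tau)$. The derivation $d/dx$ extends uniquely to $F$, with field of constants $\C$. For the following standard facts see \cite[Thm.~1.4.11]{St} and \cite[Lemma~1.12]{PS}.

\begin{Pro}\label{basic}
\leavevmode
\begin{enumerate}
\item Every $f\in F\setminus\C$ has $[F:\C(f)]$ zeros and equally many poles, counted with multiplicity.
\item Let $\partial$ be a non-zero $F$-multiple of $d/dx$. Then $f_1,\ldots,f_r\in F$ are linearly dependent over $\C$ if and only if their Wronskian $W(f_1,\ldots,f_r)=\det(\partial^{i-1}f_j)_{1\le i,j\le r}$ is zero.
\end{enumerate}
\end{Pro}

Give $x,y$ weight $1$ and $\sigma,\tau$ weight $\delta$. Let $R_k\subset F$ be the $\C$-span of the monomials in $x,y,\sigma,\tau$ of weight at most $k$, so that $R_kR_l\subseteq R_{k+l}$. We have $\alpha_i=(A_1(x)\pm\sigma)/2$ and
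\[
\sigma\pi_1=G_1(x)-\alpha_2G_0(x),\qquad \sigma\pi_2=\alpha_1G_0(x)-G_1(x),
\]
and likewise for $y$. Hence
\begin{equation}\label{ten}
\sigma,\tau,\alpha_1,\alpha_2,\beta_1,\beta_2\in R_\delta,\qquad
\sigma\pi_1,\sigma\pi_2,\tau\rho_1,\tau\rho_2\in R_{2\delta}.
\end{equation}

The first lemma says that a high power is not a quotient of elements of small weight.

\begin{Le}\label{poles}
Let $\theta\in F\setminus\C$. If $\theta^n=U/V$ with $U,V\in R_k$, then
\[
n\,[F:\C(\theta)]\le k\,[F:\C(x)].
\]
\end{Le}

\begin{proof}
Let $P$ be the pole divisor of $x$. Since $h(x)=h(y)$, it is also the pole divisor of $y$, and those of $\sigma$ and $\tau$ are therefore at most $\delta P$. So the divisors $\operatorname{div}U+kP$ and $\operatorname{div}V+kP$ are effective. Their difference is $\operatorname{div}\theta^n$, and both have degree $k\deg P$. Thus $\theta^n$ has at most $k\deg P$ poles, which is the assertion by Proposition~\ref{basic}(1).
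\end{proof}

The second lemma provides a derivation for which $n$ has no effect on weights.

\begin{Le}\label{deriv}
Put $M=\deg h+16\delta$. There is a non-zero $F$-multiple $\partial$ of $d/dx$ such that every $u\in\{u_1,u_2,v_1,v_2\}$ satisfies
\[
\partial u/u\in R_M,\qquad \partial^2u/u\in R_{2M}.
\]
\end{Le}

\begin{proof}
Let $D=\sigma\tau h'(y)\,d/dx$. Differentiating $h(y)=h(x)$, $\sigma^2=\Delta(x)$ and $\tau^2=\Delta(y)$, we find
\begin{align*}
Dx&=\sigma\tau h'(y), & D\sigma&=\tfrac12\Delta'(x)\,\tau h'(y),\\
Dy&=\sigma\tau h'(x), & D\tau&=\tfrac12\Delta'(y)\,\sigma h'(x).
\end{align*}
By the product rule, $DR_k\subseteq R_{k+\deg h+2\delta}$. Let $E\in R_{14\delta}$ be the product of the ten non-zero elements listed in \eqref{ten}, and put $\partial=E\cdot D$. Then $\partial R_k\subseteq R_{k+M}$. If $f$ is one of the ten elements, listed as lying in $R_k$, then
\[
\partial f/f=(E/f)\,Df\in R_{14\delta-k}R_{k+\deg h+2\delta}\subseteq R_M.
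\]
Now $u_i=(\sigma\pi_i)\sigma^{-1}\alpha_i^n$ and $v_i=(\tau\rho_i)\tau^{-1}\beta_i^n$. So $w=\partial u/u$ is a linear combination of the $\partial f/f$ with integer coefficients, and lies in $R_M$. Finally, $\partial^2u/u=\partial w+w^2\in R_{2M}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
We form Wronskians with the derivation of Lemma~\ref{deriv}, and write
\[
W^*(f_1,\ldots,f_r)=\frac{W(f_1,\ldots,f_r)}{f_1\cdots f_r}=\det\bigl(\partial^{i-1}f_j/f_j\bigr).
\]
When the arguments are two or three of $u_1,u_2,v_1,v_2$, the $i$-th row has entries in $R_{(i-1)M}$, and so $W^*\in R_{3M}$.

We claim that $u_1/u_2$ is a quotient of two elements of $R_{3M}$. This is clear if $u_1/u_2\in\C$, so let $u_1,u_2$ be linearly independent over $\C$.

Suppose first that $u_1,v_1,v_2$ are linearly independent. From $u_1+u_2=v_1+v_2$ we get $W(u_2,v_1,v_2)=-W(u_1,v_1,v_2)\ne0$. Hence
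\[
\frac{u_1}{u_2}=-\frac{W^*(u_2,v_1,v_2)}{W^*(u_1,v_1,v_2)},
\]
as claimed.

Otherwise the span of $u_1,v_1,v_2$ has dimension at most $2$. It contains $u_2$, so $u_1,u_2$ is a basis of it, and
\[
v_1=\lambda u_1+\mu u_2,\qquad v_2=(1-\lambda)u_1+(1-\mu)u_2
\]
with $\lambda,\mu\in\C$. If $\lambda\mu$ and $(1-\lambda)(1-\mu)$ were both zero, then $\{\lambda,\mu\}=\{0,1\}$ and $v_1\in\{u_1,u_2\}$, giving a vanishing subsum of \eqref{sum}. Interchanging $v_1$ and $v_2$ if necessary, we may thus assume $\lambda\mu\ne0$. Then $W(u_1,v_1)=\mu W(u_1,u_2)$ and $W(u_2,v_1)=-\lambda W(u_1,u_2)$ are non-zero, and
\[
\frac{u_1}{u_2}=-\frac{\mu\,W^*(u_2,v_1)}{\lambda\,W^*(u_1,v_1)}.
\]
This proves the claim.

Let $\theta=\alpha_1/\alpha_2$, which is non-constant by non-degeneracy. By the claim and \eqref{ten},
\[
\theta^n=\frac{u_1}{u_2}\cdot\frac{\sigma\pi_2}{\sigma\pi_1}
\]
is a quotient of two elements of $R_{3M+2\delta}$. As $\theta\in\C(x,\sigma)$, we have $[F:\C(\theta)]\ge[F:\C(x,\sigma)]\ge\frac12[F:\C(x)]$. Lemma~\ref{poles} therefore gives
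\[
n\le2(3M+2\delta)=6\deg h+100\delta .
\]
On the other hand, induction on \eqref{rec} shows that
\begin{equation}\label{deg}
\deg g\cdot\deg h=\deg G_n\le\delta\max(1,n).
\end{equation}
Since $\deg h\ge2$, it follows that $\deg g\le6\delta+50\delta^2\le56\delta^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We need two classical results. The first is the polynomial form of L\"uroth's theorem \cite[pp.~13--16]{S00}. The second is due to Fried \cite{F70}; see also \cite[Thm.~4.5]{T95}.

\begin{Pro}\label{fried}
Let $h\in\C[X]$ be indecomposable.
\begin{enumerate}
\item No field lies strictly between $\C(h(X))$ and $\C(X)$.
\item If $h$ is neither cyclic nor dihedral, then $(h(X)-h(Y))/(X-Y)$ is irreducible in $\C[X,Y]$.
\end{enumerate}
\end{Pro}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem~\ref{thm1} we may assume that a proper subsum of \eqref{sum} vanishes. The four terms and $G_n$ are non-zero, so after renumbering the pairs $(\rho_i,\beta_i)$ we have $u_1=v_1$ and $u_2=v_2$. Then
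\[
\Bigl(\frac{\beta_i}{\alpha_i}\Bigr)^n=\frac{\pi_i}{\rho_i}=\frac{\tau\cdot\sigma\pi_i}{\sigma\cdot\tau\rho_i},\qquad i=1,2,
\]
is a quotient of two elements of $R_{3\delta}$. If some $\beta_i/\alpha_i$ is non-constant, Lemma~\ref{poles} gives $n\le3\delta\,[F:\C(x)]\le12\delta\deg h$, and $\deg g\le12\delta^2$ by \eqref{deg}.

It remains to exclude the case that both $\beta_i/\alpha_i$ are constant. Then both $\pi_i/\rho_i$ are constant too, so $G_l(y)=\rho_1\beta_1^l+\rho_2\beta_2^l$ lies in $\C(x,\sigma)$ for every $l$. Choose $l$ with $G_l(y)\notin\C[h(y)]$. Since $G_l(y)$ is integral over the integrally closed ring $\C[h(y)]$, it is not in $\C(h(y))$ either. By Proposition~\ref{fried}(1),
\[
\C(y)=\C\bigl(h(y),G_l(y)\bigr)\subseteq\C(x,\sigma),
\]
so $y$ has degree at most $2$ over $\C(x)$. By Proposition~\ref{fried}(2) this degree is $\deg h-1$, whence $\deg h\le3$. But linear changes on both sides bring every quadratic or cubic polynomial to one of $x^2$, $x^3$, $T_3$. So $h$ is cyclic or dihedral, contrary to the hypothesis.
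\end{proof}

\end{document}
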